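\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1:}}

\begin{document}

\title[Blow-up analysis for Hardy-Sobolev equations]{Hardy-Sobolev equations with vanishing singularity: blow-up analysis without energy assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $\Delta u+au=|x|^{-s}u^{2^*(s)-1}$ with Dirichlet condition in a bounded smooth domain $\Omega\subset\R^n$, where $0\in\partial\Omega$ and $s\to0$. Mazumdar described the solutions of minimal energy. We extend his pointwise control to all solutions of bounded energy. When $n=3$, $a\equiv0$ or $a<0$, we describe all positive solutions with no assumption on the energy, uniformly in the number of bubbles. If the mean curvature at $0$ is negative, the energy is automatically bounded, every blow-up point is interior, and we obtain the equations for the points and the rates. If it is positive, we construct solutions with arbitrarily many bubbles collapsing to $0$.
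\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\R^n$ is a bounded smooth domain with $n\ge3$ and $0\in\partial\Omega$. We write $\Delta=-\sum_i\partial_{ii}$ and fix $a\in C^1(\overline\Omega)$ for which $\Delta+a$ is coercive on $H^1_0(\Omega)$. With $2^*(s)=\frac{2(n-s)}{n-2}$ and $2^*=2^*(0)$, our problem is
\begin{equation}\label{eq}
\Delta u+au=\frac{|u|^{2^*(s)-2}u}{|x|^s}\ \text{ in }\Omega,\qquad u\in H^1_0(\Omega).
\end{equation}
We choose coordinates $x=(x',x_\perp)$ in which $\Omega=\{x_\perp>\varphi(x')\}$ near $0$, with $\nabla\varphi(0)=0$. The inner normal at $0$ is then $e_n$. The mean curvature is $H(0)=\frac1{n-1}\operatorname{tr}D^2\varphi(0)$, which is positive for a ball.

For $s=0$, \eqref{eq} is the problem of Brezis-Nirenberg \cite{BN}. The boundary singularity was introduced by Ghoussoub-Kang \cite{GK}, and Ghoussoub-Robert \cite{GR1,GR2} found positive solutions of least energy for $s>0$ when $H(0)<0$. Mazumdar \cite{M} studied \emph{minimal energy blow-up sequences}. These are positive solutions $u_\eps\rightharpoonup0$, with $s=s_\eps\to0^+$, that asymptotically minimize the Hardy-Sobolev quotient. He bounded them by one bubble and related its height to $s_\eps$. He also showed that, if $n=3$ or $a\equiv0$, the blow-up point is either interior or equal to $0$. Our purpose is to remove the assumption on the energy and to decide when blow-up at $0$ takes place.

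Put $m=\frac{n-2}2$, $\delta(x)=d(x,\partial\Omega)$, $\omega_{n-1}=|\mathbb S^{n-1}|$ and
$$U(x)=\Big(1+\frac{|x|^2}{n(n-2)}\Big)^{-m},\quad U_{y,\mu}=\mu^{-m}U\Big(\frac{\cdot-y}\mu\Big),\quad \Gamma(x)=\frac{|x|^{2-n}}{(n-2)\omega_{n-1}},$$
$$b_n=\int_{\R^n}U^{2^*-1},\qquad \kappa_n=\frac1{2^*}\int_{\R^n}U^{2^*},\qquad \gamma_n=\frac{b_n^2}{2^{n-1}\omega_{n-1}\kappa_n}.$$
In all statements $s_\eps>0$, $s_\eps\to0$, and $u_\eps$ solves \eqref{eq} with $s=s_\eps$. The first result extends \cite[Theorem 1]{M} to any energy level and to solutions of any sign.

\begin{theorem}\label{th1}
Assume that $(u_\eps)$ is bounded in $H^1_0(\Omega)$, with weak limit $u_0$. Up to a subsequence, there are $N\ge0$, $x_{i,\eps}\in\Omega$, $\mu_{i,\eps}\to0$ and $V_i\in D^{1,2}(\R^n)\setminus\{0\}$ such that $u_\eps-u_0-\sum_{i\le N}\mu_{i,\eps}^{-m}V_i((\cdot-x_{i,\eps})/\mu_{i,\eps})\to0$ in $L^{2^*}$ and
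$$|u_\eps|\le C\Big(\|u_0\|_\infty+\sum_{i=1}^NU_{x_{i,\eps},\mu_{i,\eps}}\Big)\quad\text{in }\Omega.$$
\end{theorem}

Our main theorem needs no energy bound. It holds under the condition
\begin{equation}\tag{A}\label{A}
n=3,\quad\text{or}\quad a\equiv0,\quad\text{or}\quad a<0\text{ on }\overline\Omega.
\end{equation}
Let $G$ be the Dirichlet Green's function of $\Delta+a$, and set $\tilde U_{y,\mu}(x)=U_{y,\mu}(x)\,G(y,x)/\Gamma(x-y)$.

\begin{theorem}\label{th2}
Assume \eqref{A} and $u_\eps>0$. Up to a subsequence, there are a solution $u_0$ of \eqref{eq} with $s=0$, either zero or positive, integers $N_\eps\ge0$, and critical points $x_{1,\eps},\dots,x_{N_\eps,\eps}$ of $u_\eps$ such that, with $\mu_{i,\eps}=u_\eps(x_{i,\eps})^{-1/m}$,
\begin{equation}\label{exp}
u_\eps=(1+o(1))\Big(u_0+\sum_{i=1}^{N_\eps}\tilde U_{x_{i,\eps},\mu_{i,\eps}}\Big)\quad\text{uniformly in }\Omega.
\end{equation}
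Moreover:
\begin{enumerate}
\item There is $c>0$ such that, uniformly in $i$ and $j\ne i$,
$$\delta(x_{i,\eps})\ge c|x_{i,\eps}|,\quad |x_{i,\eps}-x_{j,\eps}|\ge c|x_{i,\eps}|,\quad c\,s_\eps^{\frac1{n-2}}\le\frac{\mu_{i,\eps}}{|x_{i,\eps}|}=o(1).$$
Also $u_\eps(x)\le Cs_\eps^{-1/2}|x|^{-m}$ in $\Omega$. If $u_0>0$, all the points tend to $0$.
\item If $x_{i,\eps}\to0$ for some choice of $i=i_\eps$, then
\begin{equation}\label{normal}
\frac{x_{i,\eps}}{|x_{i,\eps}|}\to e_n,\qquad s_\eps\Big(\frac{|x_{i,\eps}|}{\mu_{i,\eps}}\Big)^{n-2}\to\gamma_n,
\end{equation}
and $\inf_{j\ne i}\big|\log(|x_{j,\eps}|/|x_{i,\eps}|)\big|\to\infty$.
\end{enumerate}
\end{theorem}

Whether $N_\eps$ stays bounded depends on the curvature. When $n=3$ or $a\equiv0$, let $g(y)=\lim_{x\to y}(G(y,x)-\Gamma(x-y))$ be the mass.

\begin{theorem}\label{th3}
In Theorem \ref{th2}, assume that $H(0)<0$. Up to a subsequence, one of the following holds.
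\begin{enumerate}
\item $u_\eps\to u_0>0$ in $C^1(\overline\Omega)$.
\item We have $n=3$ or $a\equiv0$, $u_0=0$, $N_\eps=N\ge1$ is constant, and the $x_{i,\eps}$ converge to distinct interior points $y_i$. The limits $\lambda_i=\lim(\mu_{i,\eps}/\mu_{1,\eps})^m\in(0,\infty)$ and $\sigma_0=\lim s_\eps\mu_{1,\eps}^{2-n}\in[0,\infty)$ exist, and $(\lambda,y)$ is a critical point of
$$\Psi(\lambda,y)=\frac12\sum_i\lambda_i^2g(y_i)+\sum_{i<j}\lambda_i\lambda_jG(y_i,y_j)+\frac{\kappa_n\sigma_0}{mb_n^2}\sum_i\log\frac{\lambda_i}{|y_i|^m}.$$
\end{enumerate}
In particular, for some $s_0>0$ the set of all positive solutions of \eqref{eq} with $0<s<s_0$ is bounded in $H^1_0(\Omega)$.
\end{theorem}

For $N=1$, the equation $\partial_\lambda\Psi=0$ is the rate found in \cite[Theorem 2]{M}. The remaining equations say that $y_1$ is a critical point of $|y|^{n-2}g(y)$.

We next return to the minimal energy, where \eqref{A} is not needed. Define
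$$\Lambda(t)=\int_{B_1}U_{0,t}^2,\qquad q_n=\frac{b_n^2}{\omega_{n-1}^2}\int_{\R^{n-1}}\frac{|z|^2\,dz}{(1+|z|^2)^n}.$$
For $n\ge4$, let $\mathsf d(s)$ be the value of $q_nt^{n-2}/\Lambda(t)$ at $t=(s/\gamma_n)^{1/(n-2)}$. Up to a positive factor, $\mathsf d(s)$ is asymptotic to $1/|\log s|$ if $n=4$ and to $s^{\frac{n-4}{n-2}}$ if $n\ge5$.

\begin{theorem}\label{th4}
Let $(u_\eps)$ be a minimal energy blow-up sequence whose maximum points $x_\eps$ tend to $0$.
\begin{enumerate}
\item If $n=3$ or $a\equiv0$, then $H(0)=0$.
\item If $n\ge4$ and $a(0)\ne0$, then \eqref{normal} holds at $x_\eps$, and $|x_\eps|/\mathsf d(s_\eps)\to-H(0)/a(0)$.
\end{enumerate}
\end{theorem}

Thus case (1) of \cite[Theorem 3]{M} never occurs when $H(0)\ne0$. The last theorem shows that neither the curvature condition nor \eqref{A} can be dropped from Theorem \ref{th3}. It also shows that the power $s_\eps^{-1/2}$ in Theorem \ref{th2} is optimal.

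\begin{theorem}\label{th5}
Let $N\ge1$, and assume one of the following.
\begin{enumerate}
\item[(a)] $H(0)>0$, $n\ge4$, $a(0)<0$ and $u_0=0$.
\item[(b)] $H(0)>0$, either $n=3$ or $a\equiv0$, and $u_0$ is a nondegenerate positive solution of \eqref{eq} with $s=0$.
\item[(c)] $n\ge4$, $u_0=0$, and $y_1,\dots,y_N\in\Omega$ are distinct nondegenerate critical points of $|x|^2a(x)$, near which $a$ is positive and $C^2$.
\end{enumerate}
Then for all small $s>0$ there is a positive solution of the form \eqref{exp} with exactly $N$ bubbles, and $\int_\Omega|x|^{-s}u^{2^*(s)}\to\int_\Omega u_0^{2^*}+N\int_{\R^n}U^{2^*}$. In case (c), $x_i\to y_i$. In the other cases $|x_{i+1}|\asymp|x_i|^{\frac n{n-2}}$, with $|x_1|\asymp\mathsf d(s)$ in case (a) and $|x_1|\asymp s^{\frac1{n-2}}$ in case (b).
\end{theorem}

Hence, for $n\ge4$, $a<0$ and $H(0)\neq0$, the positive solutions have bounded energy as $s\to0$ if and only if $H(0)<0$. Case (b) applies to a ball of $\R^3$ with $a=-\lambda$, $\lambda_1/4<\lambda<\lambda_1$, by \cite{BN,Sr}. Some hypothesis on $u_0$ is needed there, since a ball carries no positive solution when $a\equiv0$. Case (c) applies for every $N$, on any domain, if $|x|^2a$ is a smooth sum of infinitely many disjoint nonnegative bumps with nondegenerate maxima. We do not decide whether the energy is bounded when $H(0)=0$, nor whether \eqref{exp} survives without \eqref{A}.

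\medskip\noindent For $s=0$, bounds as in Theorem \ref{th1} are due to Druet-Hebey-Robert \cite{DHR}, Premoselli \cite{P} and, on domains, Carletti-Premoselli \cite{CP}. The analysis without energy bound is due to Druet-Laurain \cite{DL} and K\"onig-Laurain \cite{KL1,KL2}. In these works the bubbles are finite in number and stay away from the boundary. Section \ref{s:pre} adapts their scheme, which goes back to Schoen, Li \cite{Li} and Li-Zhu \cite{LZ}. The function $\Psi$ is a weighted form of that of Bahri-Li-Rey \cite{BLR}. For fixed $s>0$, see \cite{GR2,GMR} for solutions of bounded energy, and Cheikh Ali-Mazumdar \cite{CM} for closed manifolds without energy bound.

The new difficulty is that bubbles may occupy any number of scales around $0$. Furthermore, rescaling at $0$ could produce a singular solution of the critical equation in a half-space, and such solutions exist \cite{DMP}. Both problems are solved in Section \ref{s:I} by computing the sign of a Pohozaev flux.

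\medskip\noindent Section \ref{s:gen} collects the tools and proves Theorem \ref{th1}. Sections \ref{s:pre} to \ref{s:II} prove Theorem \ref{th2}. Theorems \ref{th3} and \ref{th4} are proved in Section \ref{s:loc}, and Theorem \ref{th5} in Section \ref{s:con}.

\section{General facts and the case of bounded energy}\label{s:gen}

We usually omit the index $\eps$, and we pass to subsequences without comment. Constants do not depend on $\eps$, and $A\asymp B$ means $cB\le A\le CB$. We put $p=2^*(s)-1$, so that $mp=m+2-s$. For small $s$, the Hardy-Sobolev inequality gives $|x|^{-s}|u|^{p-1}\in L^{n/2}$. By Brezis-Kato \cite{BK}, solutions therefore lie in $W^{2,2n}(\Omega)\subset C^1(\overline\Omega)$. Convergence on rescaled domains is meant up to the boundary, after flattening it.

Let $\R^n_+=\{z_\perp>0\}$, $\bar y=(y',-y_\perp)$ and $G_+(y,z)=\Gamma(z-y)-\Gamma(z-\bar y)$. We use the following classical results.
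\begin{itemize}
\item[(L1)] The positive solutions of $\Delta V=V^{2^*-1}$ in $\R^n$ are the $U_{y,\mu}$ \cite{CGS}.
\item[(L2)] This equation has no positive solution in $\R^n_+$ that vanishes continuously on $\partial\R^n_+$ \cite{GS}.
\item[(L3)] (B\^ocher, Riesz, Herglotz.) Let $Z=\{z_i\}\subset\R^n_+$ have no accumulation point other than $0$. A positive harmonic function in $\R^n_+\setminus Z$ that vanishes on $\partial\R^n_+\setminus\{0\}$ equals $\sum_iA_iG_+(z_i,z)+bz_\perp+b'z_\perp|z|^{-n}$, with nonnegative coefficients.
\end{itemize}
We write $\cG f=\int_\Omega G(\cdot,y)f(y)\,dy$. By \cite{Z},
\begin{equation}\label{green}
G(x,y)\asymp|x-y|^{2-n}\min\Big(1,\frac{\delta(x)\delta(y)}{|x-y|^2}\Big)\le C\delta(x)\frac{\min(|x-y|,|y|)}{|x-y|^n}.
\end{equation}
Also, $r^{n-2}G(r\theta,r\,\cdot)\to G_+(\theta,\cdot)$ in $C^1_{loc}$ away from $\theta\in\R^n_+$ as $r\to0$.

For a vector field $X=\lambda x+\xi$, put $Xu=X\cdot\nabla u+\lambda mu$. For a hypersurface $\mathcal S$ with normal $\nu$, put
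\begin{align*}
P^0_X(u,\mathcal S)&=\int_{\mathcal S}\Big((X\cdot\nu)\frac{|\nabla u|^2}2-Xu\,\partial_\nu u\Big),\\
P_X(u,\mathcal S)&=P^0_X(u,\mathcal S)+\int_{\mathcal S}(X\cdot\nu)\Big(\frac{au^2}2-\frac{u^{p+1}}{(p+1)|x|^s}\Big).
\end{align*}
If $u>0$ and $\mathcal E=\Delta u+au-|x|^{-s}u^p$, the Pohozaev identity on $\mathcal O\subset\Omega$ reads
\begin{equation}\label{poh}
\int_{\mathcal O}\mathcal E\,Xu=P_X(u,\partial\mathcal O)-\int_{\mathcal O}\Big(\lambda a+\frac{X\cdot\nabla a}2\Big)u^2-\frac s{p+1}\int_{\mathcal O}\frac{u^{p+1}}{|x|^s}\frac{\xi\cdot x}{|x|^2}.
\end{equation}
For $X=x$ and $u=0$ on $\partial\Omega$, with $\hat a=a+\frac12x\cdot\nabla a$, it becomes
\begin{equation}\label{poh0}
\int_{\Omega\cap B_R}\mathcal E\,Xu=P_x(u,\Omega\cap\partial B_R)-\frac12\int_{\partial\Omega\cap B_R}(x\cdot\nu)|\nabla u|^2-\int_{\Omega\cap B_R}\hat au^2.
\end{equation}
If $h$ is harmonic in $\mathcal O$, then $P^0_X(h,\partial\mathcal O)=0$. If $h=A\Gamma(\cdot-y)+\phi$ with $\phi\in C^1$, then
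\begin{equation}\label{res}
\lim_{\tau\to0}P^0_X(h,\partial B_\tau(y))=A\,(X\phi)(y).
\end{equation}
We call $\phi$ the regular part of $h$ at $y$. By symmetry, \eqref{res} remains true if $\phi$ is a $C^1$ function plus a multiple of $|\cdot-y|$, provided $\nabla\phi(y)$ denotes the gradient of the $C^1$ part. This form occurs for $\Delta+a$ when $n=3$. Indeed, $G(y,x)=\Gamma(x-y)+\frac{a(y)}{8\pi}|x-y|+\phi_y(x)$ with $\Delta\phi_y$ locally bounded. Since $\phi_y(x)-\phi_x(y)=O(|x-y|^2)$, the mass is $C^1$ and $\nabla g(y)=2\nabla\phi_y(y)$, just as when $a\equiv0$.

Finally, the regular part of $b_nG_+(\theta,\cdot)$ at $\theta$ satisfies
\begin{equation}\label{half}
mb_n\phi(\theta)=-\kappa_n\gamma_n\theta_\perp^{2-n},\qquad b_n\nabla\phi(\theta)=\kappa_n\gamma_n\theta_\perp^{1-n}e_n.
\end{equation}

\begin{lemma}\label{l:key}
Let $W=W_\eps$ be a sum of a fixed number of functions $U_{y,\mu}$, with parameters depending on $\eps$. Let $v=v_\eps\ge0$ be bounded functions supported in $\overline\Omega$ such that
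$$v\le C_0\Gamma*(|x|^{-s}v^p)+C_0W,\qquad\|(v-C_0W)_+\|_{2^*}\to0.$$
Then $v\le CW$ for small $\eps$.
\end{lemma}

\begin{proof}
\step1 We start with a bootstrap in Lorentz spaces, in the spirit of Tartar \cite{T}. Let $v^*$ be the decreasing rearrangement, and put $\alpha_k=2^{k/2^*}v^*(2^k)$ for $k\in\mathbb Z$. The sequence $\alpha$ is bounded in $\ell^{2^*}$. O'Neil's inequality \cite{O} gives
$$(\Gamma*f)^*(\tau)\le C\int_0^\infty\max(\tau,\tau')^{-\frac{n-2}n}f^*(\tau')\,d\tau'.$$
Since $(|x|^{-s}v^p)^*(2^{j+1})\le C2^{-j\frac{n+2}{2n}}\alpha_j^p$, we obtain
$$\alpha_k\le C\sum_j2^{-|k-j|/2^*}\alpha_j^p+C\sum_i2^{-|k-k_i|/2^*},$$
where $2^{k_i/n}$ are the scales of the bubbles in $W$. Convolution with $2^{-|k|/2^*}$ is bounded on $\ell^q$ for every $q>0$, and $p\ge p_0:=\frac n{n-2}$. So a bound for $\alpha$ in $\ell^q$ gives one in $\ell^{q/p_0}$. Hence $\alpha$ is bounded in every $\ell^q$, $q>0$.

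\step2 Let $\tilde v=v1_{\{v>2C_0W\}}$, with associated sequence $\tilde\alpha\le\alpha$. Since $\tilde v\to0$ in $L^{2^*}$, we have $\tilde\alpha\to0$ in $\ell^\infty$, hence in every $\ell^q$. For $V=|x|^{-s}\tilde v^{p-1}$, the Hardy-Littlewood inequality then gives $\|\Gamma*V\|_\infty\le C\sum_k\tilde\alpha_k^{p-1}\to0$. Now $W$ is the Newtonian potential of a nonnegative function, and
$$\Gamma(x-y)\Gamma(y-z)\le C\Gamma(x-z)\big(\Gamma(x-y)+\Gamma(y-z)\big).$$
Therefore $\Gamma*(VW)=o(W)$ uniformly.

\step3 We have $U^p\le C(1+|x|)^{-n-1}$ and $|x-b|^{-s}\le1+|x-b|^{-1}1_{B_1(b)}$. Hence $\Gamma*(|x-b|^{-s}U^p)\le CU$, uniformly in $b\in\R^n$. By scaling, $\Gamma*(|x|^{-s}W^p)\le CW$. Since $|x|^{-s}v^p\le Vv+C|x|^{-s}W^p$, we get $v\le C\Gamma*(Vv)+CW$. So the finite number $\sup(v/W)$ is at most $C+o(1)\sup(v/W)$. If $W=0$, the same inequality gives $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
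Apply the profile decomposition \cite{Ge} to $u_\eps-u_0$. It gives parameters $(x_i,\mu_i)$ and nonzero weak limits $V_i$ of $\mu_i^m(u_\eps-u_0)(x_i+\mu_i\cdot)$, with $\sum\|\nabla V_i\|_2^2<\infty$. The remainder after $J$ terms tends to $0$ in $L^{2^*}$ as $\eps\to0$ and then $J\to\infty$. Since $u_\eps\to u_0$ in $L^2$, we have $\mu_i\to0$, and we may take $x_i\in\Omega$.

The rescaled weight is at most $\max(1,|z+x_i/\mu_i|^{-s})$, which tends to $1$ in every $L^q_{loc}$. So Kato's inequality gives $\Delta|V_i|\le|V_i|^{2^*-1}$ in $\R^n$. By Sobolev's inequality $\|\nabla V_i\|_2\ge c$, and there are only finitely many profiles. Moser iteration for $|V_i|$ and its Kelvin transform gives $|V_i|\le CU$. Also $u_0$ solves \eqref{eq} with $s=0$, so it is bounded.

By \eqref{green}, Lemma \ref{l:key} applies to $v=|u_\eps|$ and $W=\sum U_{x_i,\mu_i}$, to which we add $U_{0,1}$ if $u_0\ne0$.
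\end{proof}

\section{Preliminary Blow-up Analysis}\label{s:pre}

In this section and the next, \eqref{A} holds and $u=u_\eps>0$. Define the length $\ell(x)=(|x|^{-s}u(x)^{p-1})^{-1/2}$, so that $\Delta u=(\ell^{-2}-a)u$.

\begin{lemma}\label{l:sel}
There is a finite set $S=S_\eps\subset\Omega$ of critical points of $u$ such that
\begin{gather*}
\ell(y)\le\rho(y):=d\big(y,\partial\Omega\cup(S\setminus\{y\})\big)\quad\text{for }y\in S,\\
D(x):=\min\Big(|x|,\ \min_{y\in S}\big(|x-y|+\ell(y)\big)\Big)\le C\ell(x)\quad\text{for }x\in\Omega.
\end{gather*}
\end{lemma}

\begin{proof}
The function $1/\ell$ is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$. So the set $\mathcal C$ of critical points where $\ell\le\delta$ is compact. Choose $y_j$ successively to minimize $\ell$ on $\{x\in\mathcal C:|x-y_i|\ge\ell(x)\text{ for all }i<j\}$. The process stops, and the resulting set $S$ has the first property. By considering the step at which a point of $\mathcal C$ is discarded, we see that $D\le2\ell$ on $\mathcal C$.

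Suppose that the maximum of $D/\ell$, attained at $y$, tends to infinity. Since $D$ is $1$-Lipschitz and $D(y)\le|y|$, the functions $u(y+\ell(y)\cdot)/u(y)$ converge to a solution of $\Delta V=V^{2^*-1}$ with $V\le V(0)=1$. By (L2) its domain is $\R^n$, and by (L1) $V=U$. So $u$ has a critical point at distance $o(\ell(y))$ from $y$. This point lies in $\mathcal C$, and $D/\ell\to\infty$ there, a contradiction.
\end{proof}

Consequently, the interior and boundary Harnack inequalities hold for $u$ at the scale $D$, with uniform constants.

\begin{lemma}\label{l:loc}
Let $y\in S$ and $0<r\le\rho(y)/3$. Put $\ell=\ell(y)$, $L=r/\ell$ and $v=u(y+\ell\,\cdot)/u(y)$, and assume $L\to\infty$. Then:
\begin{enumerate}
\item $v\to U$ in $C^1_{loc}(\R^n)$, $v\le CU$ in $B_L$, and $v\asymp L^{2-n}$ on $\partial B_L$.
\item $L^{n-2}v(L\,\cdot)\to b_n\Gamma+\phi$ in $C^1_{loc}(B_1\setminus\{0\})$, $\kappa_nsL^{n-2}\to\sigma<\infty$, and
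\begin{equation}\label{bal}
mb_n\phi(0)\le-\sigma,\qquad b_n\nabla\phi(0)=\sigma\lim\frac{ry}{|y|^2}.
\end{equation}
\item If $n=3$ or $a\equiv0$, equality holds in \eqref{bal}. Otherwise $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step1 In $B_{2r}(y)$ we have $3D(x)\ge|x-y|+\ell$. Hence, in $B_{2L}$,
$$\Delta v+\ell^2av=Kv^p,\qquad K=\frac{|y|^s}{|y+\ell z|^s}\to1,\qquad v^{p-1}\le\frac C{(1+|z|)^2}.$$
Since $v(0)=1$ and $\nabla v(0)=0$, (L1) gives $v\to U$. By Harnack's inequality, $v$ is comparable in $B_{3L/2}$ to its spherical mean $\bar v$.

Let $q=2/(p-1)$, which tends to $m$. Fix $R_0$ such that $(\varrho^mU(\varrho))'<0$ for $\varrho\ge R_0$. Let $R\le L$ be maximal such that $\varrho^q\bar v$ is nonincreasing on $[R_0,R]$. Then $R\to\infty$.

\step2 We claim that $v\le CU$ in $B_R$. On $[R_0,R]$, the function $M=-\varrho^{n-1}\bar v'$ satisfies $M\ge q\varrho^{n-2}\bar v$. The equation then gives
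\begin{equation}\label{ode}
|M'|\le C\varrho(\bar v^{p-1}+\ell^2)M.
\end{equation}
The function $\varrho^2\bar v^{p-1}$ is nonincreasing, and it is as small as we wish at a large fixed radius. Also $\ell R\le C$. So \eqref{ode} yields $M\le C\varrho^{m/2}$, whence $\bar v\le C\varrho^{-3m/2}$ and $\varrho\bar v^{p-1}\le C\varrho^{-3/2}$. A second use of \eqref{ode} gives $M\le C$, which proves the claim.

\step3 We claim that (2) and (3) hold with $(R,\ell R)$ in place of $(L,r)$. The function $h_\eps=R^{n-2}v(R\,\cdot)$ satisfies $\Delta h_\eps+(\ell R)^2ah_\eps=R^n(Kv^p)(R\,\cdot)$. By Step 2 and Harnack's inequality, the right-hand side tends to $b_n\delta_0$, and $h_\eps\to h=b_n\Gamma+\phi>0$ in $C^1_{loc}(\{0<|z|<\lim 3L/(2R)\})$.

Fix a small $\tau>0$ and put $J=(\ell R)^2\int_{B_\tau}h_\eps^2$. Apply \eqref{poh} on $B_{\tau\ell R}(y)$ and divide by $u(y)^2(\ell/R)^{n-2}$. The boundary terms converge. For $X=x-y$, and for $X=\ell Re$ with $|e|=1$, they are equal respectively to
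\begin{gather*}
(\ell R)^2\int_{B_\tau}\big(a+\tfrac12(x-y)\cdot\nabla a\big)h_\eps^2\,dz-(\kappa_n+o(1))sR^{n-2},\\
O(\ell R\|\nabla a\|_\infty J)+\kappa_nsR^{n-2}\frac{\ell R}{|y|}\Big(\frac{e\cdot y}{|y|}+o(1)\Big).
\end{gather*}
If $a\equiv0$, the terms containing $a$ vanish. If $n=3$, then $J=O(\tau)$. If $n\ge4$ and $a<0$, the first integral term is at most $-cJ$, so $J=O(1)$. In that case $\int_{B_\tau}h_\eps^2\to\infty$, which forces $\ell R\to0$. In all cases $sR^{n-2}=O(1)$.

Now let $\eps\to0$ and then $\tau\to0$. The boundary term containing $a$ disappears; for $n=3$ this is because $h=b_3\Gamma+O(1)$ and $\Gamma$ is radial. The claim follows from \eqref{res}.

\step4 Suppose that $R=o(L)$. Then $h$ is positive and harmonic in $\R^n\setminus\{0\}$, so $\phi$ is constant. By maximality of $R$, $(\varrho^mh)'(1)=0$. This gives $\phi=b_n\Gamma(e_n)>0$, contrary to Step 3. Hence $R\asymp L$. By Harnack's inequality, $v\le CU$ in $B_L$, and Step 3 applies with $L$ in place of $R$.
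\end{proof}

\begin{proposition}\label{p:sep}
There is $c>0$ such that $\rho(y)\ge c|y|$ for all $y\in S$.
\end{proposition}

\begin{proof}
Let $y$ minimize $\rho(y)/|y|$, and suppose that the minimum tends to $0$. Rescale about $y$ by $r=\rho(y)$. Then $\Omega$ converges to a set $\Pi$, which is $\R^n$ or a half-space, and $S$ converges to a set $Z\ni0$. The points of $Z$ are at distance at least $1$ from each other and from $\partial\Pi$. If $\Pi=\R^n$, there are at least two of them.

A point $y_i\in S$ corresponding to $z_i\in Z$ has $\ell(y_i)\le\rho(y_i)\le Cr$. If $\ell(y_i)=o(r)$, Lemma \ref{l:loc} gives $r/\ell\to0$ on $\partial B_{r/4}(y_i)$. If $\ell(y_i)\asymp r$, Harnack's inequality gives $\ell\asymp r$ on this sphere. As $\Pi\setminus Z$ is connected, the same case occurs for all $i$. In the second case, a multiple of the rescaled $u$ converges to a positive solution of $\Delta V=V^{2^*-1}$ in $\Pi$, which vanishes on $\partial\Pi$ and is critical at each point of $Z$. This contradicts (L1) or (L2).

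So the first case occurs. A multiple of the rescaled $u$ then converges to a positive harmonic function $h$ in $\Pi\setminus Z$ that vanishes on $\partial\Pi$. By Lemma \ref{l:loc}, $h=A_i\Gamma(\cdot-z_i)+\phi_i$ with $A_i>0$, $\phi_i(z_i)\le0$ and $\nabla\phi_i(z_i)=0$.

If $\Pi=\R^n$, the maximum principle gives $\phi_i\ge A_j\Gamma(\cdot-z_j)>0$ for $j\neq i$, a contradiction. Otherwise, we move $\Pi$ to $\R^n_+$ and apply (L3), where $b'=0$. Let $\zeta_j=(z_j)_\perp\ge1$, and choose $i$ with $\zeta_i$ close to $\inf_j\zeta_j$. For $j\ne i$,
$$\omega_{n-1}\partial_nG_+(z_j,\cdot)(z_i)=\frac{\zeta_j-\zeta_i}{|z_i-z_j|^n}+\frac{\zeta_j+\zeta_i}{|z_i-\bar z_j|^n}>0,$$
because $|z_i-\bar z_j|\le(1+2\zeta_i)|z_i-z_j|$. The term $-A_i\Gamma(z-\bar z_i)+bz_\perp$ also has a positive $\partial_n$-derivative at $z_i$. Hence $\partial_n\phi_i(z_i)>0$, a contradiction.
\end{proof}

Fix $c_0>0$ such that the balls $B_{3c_0|y|}(y)$, $y\in S$, are disjoint and contained in $\Omega$. For $y\in S$ put
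$$\cB(y)=B_{c_0|y|}(y),\qquad\mu(y)=u(y)^{-1/m},\qquad t(y)=\mu(y)/|y|.$$
Then $\ell(y)/|y|=t(y)^{1-s/2}\le1$. If $t(y)\to0$, Lemma \ref{l:loc} with $r=c_0|y|$ gives $s\le C(\ell(y)/|y|)^{n-2}$. In that case, therefore,
\begin{equation}\label{ts}
t(y)^s\to1\quad\text{and}\quad\ell(y)/\mu(y)\to1.
\end{equation}

Fix a continuous curve $\mathsf c:(0,r_0]\to\partial\Omega$ with $|\mathsf c(r)|=r$, where $r_0$ is small. Define
$$w(r)=r^{n/2}|\nabla u(\mathsf c(r))|\ \text{ for }r\le r_0,\qquad w(r)=w(r_0)\ \text{ for }r>r_0.$$
This function is continuous, and $w(0^+)=0$. Outside the balls $B_{c_0|y|/2}(y)$ we have $D(x)\ge c|x|$. The Harnack inequalities and Hopf's lemma thus give
\begin{equation}\label{har}
w\le C,\quad w(r)\asymp w(r')\text{ if }r\asymp r',\quad u(x)\asymp\frac{w(|x|)\delta(x)}{|x|^{n/2}}\text{ outside }\bigcup_{y\in S}\cB(y).
\end{equation}
Moreover, uniformly in $y\in S$,
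\begin{equation}\label{unif}
u\le CU_{y,\mu(y)}\text{ in }\cB(y),\qquad w(|y|)\asymp t(y)^m\ge c\sqrt s.
\end{equation}
It suffices to check \eqref{unif} along sequences. It follows from Lemma \ref{l:loc} and \eqref{ts} if $t(y)\to0$, and from Harnack's inequality if $t(y)\ge c$.

\section{Refined Blow-up Analysis I}\label{s:I}

We now study the scales $r\to0$ around the singularity. The next proposition is the key point.

\begin{proposition}\label{p:flux}
Assume that $r\to0$, $w(r)\to0$ and $w\le Cw(r)$ on $(0,r]$. Let $Z$ be the limit of $S/r$ in $\overline{\R^n_+}\setminus\{0\}$. Then $r^mu(r\,\cdot)/w(r)\to h$ in $C^1_{loc}$ away from $Z\cup\{0\}$, and one of the following holds.
\begin{enumerate}
\item[(i)] $Z=\emptyset$ and $h=z_\perp$.
\item[(ii)] $Z=\{\zeta e_n\}$ and $h=AG_+(\zeta e_n,\cdot)$, with $\zeta,A>0$. The corresponding $y\in S$ satisfies $s\,t(y)^{2-n}\to\gamma_n$. In particular, $w(r)\asymp\sqrt s$.
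\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{har}, the limit $h$ exists, and it is harmonic because $w(r)\to0$. It has the form (L3). We have $b'=0$, since $|\nabla h|\le C|z|^{-n/2}$ on $\partial\R^n_+\cap B_1$. By \eqref{unif}, Lemma \ref{l:loc} applies at each $z_i\in Z$. So $A_i>0$, and the regular part $\phi_i$ has a gradient at $z_i$ that is parallel to $z_i$.

\step1 Let $\partial B_\varrho$ avoid $Z$, and put $F(\varrho)=P^0_z(h,\R^n_+\cap\partial B_\varrho)$. We claim that $F(\varrho)\le0$.

We use \eqref{poh0} with $R=\varrho r$. Since $|x\cdot\nu|\le C|x|^2$ and $|\nabla u|\le Cw(r)|x|^{-n/2}$ on $\partial\Omega\cap B_R$, the integral over $\partial\Omega$ is $O(rw(r)^2)$. If $n\ge4$, then $\hat a\le0$ near $0$. If $n=3$, then $\int_{\cB(y)}u^2\le Cw(|y|)^2|y|^2$ by \eqref{unif}. Each dyadic annulus contains boundedly many points of $S$, so with \eqref{har} we get $\int_{\Omega\cap B_R}u^2=O(r^2w(r)^2)$. Dividing \eqref{poh0} by $w(r)^2$ proves the claim.

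\step2 We claim that either $Z=\emptyset$, or $b=0$ and $Z$ lies on one sphere centered at $0$.

Let $X=z$ and $h_{out}=bz_\perp+\sum_{|z_j|>\varrho}A_jG_+(z_j,\cdot)$. If $f$ is a finite sum of terms $A_iG_+(z_i,\cdot)$ with $|z_i|<\varrho$, then $P^0_z(f,\R^n_+\cap\partial B_\varrho)=0$. Indeed, this quantity does not change when the radius increases, and $f=O(|z|^{1-n})$. We apply \eqref{res} to $f+h_{out}$ and to $f$, subtract, and let $f$ exhaust the inner poles. This gives
$$F(\varrho)=\sum_{|z_i|<\varrho}A_i\,(Xh_{out})(z_i).$$
Now $Xz_\perp=\frac n2z_\perp>0$, and for $|z|<|z_j|$,
$$XG_+(z_j,\cdot)(z)=\frac{|z_j|^2-|z|^2}{2\omega_{n-1}}\Big(\frac1{|z-z_j|^n}-\frac1{|z-\bar z_j|^n}\Big)>0.$$
By Step 1, $h_{out}=0$ as soon as $B_\varrho$ meets $Z$. This proves the claim.

\step3 If $Z=\emptyset$, we have (i). Otherwise $Z$ is finite, and we claim that it lies on the normal axis.

If it does not, we may assume that some point of $Z$ has a positive first coordinate. Write the projection of $z_j$ on the $(e_1,e_n)$-plane as $\varrho_j(\cos\vartheta_j,\sin\vartheta_j)$, with $0<\vartheta_j<\pi$. Choose $i$ with $\vartheta_i$ minimal, so that $\vartheta_i<\pi/2$. Let $\partial_\vartheta$ be the rotation field of this plane. For $j\ne i$,
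\begin{align*}
\frac{\omega_{n-1}}{\varrho_i\varrho_j}\partial_\vartheta G_+(z_j,\cdot)(z_i)&=\frac{\sin(\vartheta_j-\vartheta_i)}{|z_i-z_j|^n}+\frac{\sin(\vartheta_j+\vartheta_i)}{|z_i-\bar z_j|^n}\\
&\ge\frac{2\sin\vartheta_j\cos\vartheta_i}{|z_i-\bar z_j|^n}>0.
\end{align*}
The term $-\Gamma(\cdot-\bar z_i)$ contributes a positive multiple of $\sin2\vartheta_i$. So $\partial_\vartheta\phi_i(z_i)>0$, although $\nabla\phi_i(z_i)$ is parallel to $z_i$. This proves the claim.

Thus $Z$ is a single point. The limit of $s\,t(y)^{2-n}$ follows from the second relations of \eqref{bal} and \eqref{half}, together with \eqref{ts}.
\end{proof}

\begin{proposition}\label{p:origin}
There is $\eta>0$ with the following property. Let $r_*$ be the first radius at which $w=\sqrt s/\eta$, with $r_*=\infty$ if there is none. Then, for some $r^*\ge c>0$,
\begin{equation}\label{grow}
w(r)\le C(\sqrt s+r/r^*)\text{ for }r\le r^*,\qquad S\cap\{r_*\le|x|\le r^*\}=\emptyset.
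\end{equation}
Moreover, if $y\in S$ and $y\to0$, then alternative {\rm(ii)} holds with $r=|y|$.
\end{proposition}

\begin{proof}
\step1 Let $r(\lambda)\in(0,\infty]$ be the first radius at which $w=\lambda$. We claim that there is $\eta>0$ such that, whenever $\sqrt s/\eta\le\lambda\le\eta$ and $r(\lambda)\le\eta$,
\begin{equation}\label{double}
r(2\lambda)\le2r(\lambda),\qquad S\cap\{r(\lambda)\le|x|\le2r(\lambda)\}=\emptyset.
\end{equation}
Otherwise we take counterexamples with $\eta\to0$ and apply Proposition \ref{p:flux} at $r=r(\lambda)$. Alternative (ii) is excluded because $\lambda/\sqrt s\to\infty$. Alternative (i) gives $Z=\emptyset$ and $w(2r)/w(r)\to2^{n/2}>2$, which is \eqref{double}.

\step2 Put $r^*=\min(\eta,r(\eta))$. By \eqref{double} and induction, $r(2^{-j}\eta)\ge2^{-j}r^*$ as long as $2^{-j}\eta\ge\sqrt s/\eta$. This gives the first part of \eqref{grow}. If $r_*\le|x|\le r^*$, take the largest $\lambda=2^j\sqrt s/\eta$ with $r(\lambda)\le|x|$. Then \eqref{double} applies and $|x|<r(2\lambda)\le2r(\lambda)$, so $x\notin S$.

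\step3 We claim that $r^*\ge c$. Otherwise $r=r(\eta)=r^*\to0$. By \eqref{har} and \eqref{unif}, $r^mu(r\,\cdot)$ is locally bounded away from $0$. It converges to a positive solution $V$ of $\Delta V=V^{2^*-1}$ in $\R^n_+$ that vanishes on $\partial\R^n_+\setminus\{0\}$.

By \eqref{har}, $r_*=o(r)$. So \eqref{grow} gives $V\le C|z|^{1-m}$, and hence $|\nabla V|\le C|z|^{-m}$, near $0$. Thus $V$ is an $H^1$ solution near $0$, and it is continuous there by \cite{BK}. This contradicts (L2).

\step4 If $y\in S$ and $y\to0$, then $|y|<r_*$ by \eqref{grow}. So $w\le\sqrt s/\eta$ on $(0,|y|]$, while $w(|y|)\ge c\sqrt s$ by \eqref{unif}. Proposition \ref{p:flux} applies with $r=|y|$, and $Z\ne\emptyset$.
\end{proof}

\section{Refined Blow-up Analysis II}\label{s:II}

We now pass from local to global estimates, in a form that will also serve in Section \ref{s:con}. Let $u_0$ be zero or a positive solution of \eqref{eq} with $s=0$. Consider points $x_i$ and scales $\mu_i$, $i\le N_\eps$, such that the balls $B_{3c_0|x_i|}(x_i)$ are disjoint and contained in $\Omega$. Put
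$$d_i=|x_i|,\quad t_i=\frac{\mu_i}{d_i},\quad\cB_i=B_{c_0d_i}(x_i),\quad\Omega'=\Omega\setminus\bigcup_i\cB_i,\quad\psi_i(x)=\frac{t_i^md_i^{n/2}\delta(x)}{(d_i+|x|)^n},$$
and write $U_i=U_{x_i,\mu_i}$, $\tilde U_i=\tilde U_{x_i,\mu_i}$. If $t_i\le1$, then \eqref{green} gives
\begin{equation}\label{psi}
\tilde U_i\asymp\psi_i\ \text{ outside }\cB_i,\qquad\tilde U_i\ge c\psi_i\ \text{ in }\Omega.
\end{equation}

\begin{proposition}\label{p:glob}
Assume that $\max_it_i\to0$, and that $\max_id_i\to0$ if $u_0>0$. Let $u=\cG f\in C^1(\overline\Omega)$ satisfy the following two conditions.
\begin{enumerate}
\item[(P1)] Uniformly in $i$, the functions $\mu_i^{m+2}f(x_i+\mu_iz)$ converge locally uniformly to $U^{2^*-1}$, and are $O((1+|z|)^{-n-1})$ for $|z|\le c_0/t_i$.
\item[(P2)] In $\Omega'$ we have $f=|x|^{-s}u_+^p$, and $\sup_{\Omega'}|x|^m|u-u_0|\to0$.
\end{enumerate}
Then $u=(1+o(1))\Sigma$ uniformly in $\Omega$, where $\Sigma=u_0+\sum_i\tilde U_i$.
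\end{proposition}

\begin{proof}
\step1 We claim that $\cG(f1_{\cB_i})(x)=(1+o(1))\tilde U_i(x)$, uniformly in $x$ and $i$. We argue along sequences and put $L=|x-x_i|/\mu_i$.

If $L$ is bounded, then $G(x,y)/\Gamma(x-y)\to1$ for $y=x_i+O(\mu_i)$. The claim follows from dominated convergence and $\Gamma*U^{2^*-1}=U$.

If $L\to\infty$, then $\tilde U_i(x)\sim b_n\mu_i^mG(x,x_i)$. For $y\in\cB_i$ with $|y-x|\ge|x-x_i|/2$, the ratio $G(x,y)/G(x,x_i)$ is bounded, by \eqref{green}. It tends to $1$ for $y=x_i+O(\mu_i)$, by the gradient estimate for positive solutions. So this region contributes $(1+o(1))\tilde U_i(x)$. The rest of $\cB_i$ is empty unless $|x-x_i|\le2c_0d_i$. In that case it contributes $O(\mu_i^{-m}L^{1-n})=o(\tilde U_i(x))$.

\step2 We claim that $\cG\big(1_{\Omega'}|x|^{-s}(\sum_i\tilde U_i)^p\big)=o(\sum_i\tilde U_i)$.

Let $\pi_i=\min(|x|/d_i,d_i/|x|)$. Then $|x|^m\psi_i\le t_i^m\pi_i^{n/2}$. Each dyadic annulus contains boundedly many $x_i$, so $\sum_i\pi_i^\gamma\le C_\gamma$ for every $\gamma>0$. Since $\lim pn/2>(n+1)/2$, H\"older's inequality gives
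$$|x|^{-s}\Big(\sum_i\psi_i\Big)^p\le C\sum_it_i^{mp}|x|^{-m-2}\pi_i^{\frac{n+1}2}.$$
By splitting the integral at $|x-y|=|x|/2$, one checks that
$$\int_{\R^n}\frac{\min(|x-y|,|y|)}{|x-y|^n}\min\big(|y|^{-\frac12},|y|^{-n-\frac32}\big)\,dy\le\frac C{(1+|x|)^n}.$$
By \eqref{green} and scaling, $\cG(|x|^{-m-2}\pi_i^{(n+1)/2})\le Ct_i^{-m}\psi_i$. The claim follows from \eqref{psi} and $\max_it_i^{m(p-1)}\to0$.

\step3 If $u_0=0$, let $E=\Omega'$. If $u_0>0$, let $E=\Omega'\cap B_r$, where $r\to0$ so slowly that $B_r$ contains all the $\cB_i$ and $u-u_0\to0$ uniformly outside $B_r$. In both cases $\sup_E|x|^m|u|\to0$. Also $f1_{\Omega'\setminus E}\to u_0^{2^*-1}$ and $1_E|x|^{-s}u_0^p\to0$ in $L^{2n}$. Since $u_0\asymp\delta$ when $u_0>0$, Steps 1 and 2 give
\begin{equation}\label{rep}
u=(1+o(1))\Sigma+\cG(1_E|x|^{-s}u_+^p),\qquad\cG(1_E|x|^{-s}\Sigma^p)=o(\Sigma).
\end{equation}
Let $\chi=(u-2\Sigma)_+$. Then $u_+^p\le(2\Sigma)^p+pu_+^{p-1}\chi$, and $|x|^{-s}u_+^{p-1}=o(|x|^{-2})$ in $E$. So $\chi\le o(1)\,\Gamma*(|x|^{-2}\chi)$. Since $\Gamma*|x|^{-m-2}=m^{-2}|x|^{-m}$, we get $\sup|x|^m\chi=0$. Hence $u\le2\Sigma$, and \eqref{rep} concludes the proof.
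\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Suppose first that $w(r_0)\to0$. Then $\sup w\to0$, by \eqref{har} and \eqref{grow}. We take $u_0=0$ and $\{x_i\}=S$.

Suppose now that $w(r_0)\ge c$. Then $r_*\to0$. By \eqref{har} and \eqref{unif}, $u$ converges in $C^1_{loc}(\overline\Omega\setminus\{0\})$ to some $u_0>0$. By \eqref{grow}, $u_0\le C|x|^{1-m}$. As in Step 3 of Proposition \ref{p:origin}, the singularity is removable. We take $\{x_i\}=S\cap B_{r_*}$, and note that the other points of $S$ lie outside $B_{r^*}$.

In both cases $\max_i t_i\to0$ by \eqref{unif}. Condition (P1) follows from Lemma \ref{l:loc} and \eqref{ts}, and (P2) follows from \eqref{har} and \eqref{grow}. Proposition \ref{p:glob} gives \eqref{exp}. Assertion (1) follows from Proposition \ref{p:sep}, \eqref{har} and \eqref{unif}. Assertion (2) follows from Proposition \ref{p:origin}.
\end{proof}

\section{Localizing the Singularity: The Role of the Mean Curvature}\label{s:loc}

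We evaluate the terms of \eqref{poh0} at the radius where the influence of a bubble ends. For a unit vector $\theta\in\R^n_+$, let
$$Q(\theta)=\frac{b_n^2\theta_\perp^2}{\omega_{n-1}^2}\int_{\partial\R^n_+}\frac{D^2\varphi(0)(z,z)}{|z-\theta|^{2n}}\,dz.$$
This function is continuous, and $Q(e_n)=q_nH(0)$.

\begin{lemma}\label{l:neck}
In the setting of Proposition \ref{p:glob}, fix $j$, write $d=d_j$ and $t=t_j$, and assume $d\to0$ and $x_j/d\to\theta$. Assume that, uniformly, every other index is either \emph{inner}, meaning $d_i=o(d)$ and $t_i\le Ct$, or \emph{outer}, meaning $d=o(d_i)$ and $t_i\ge ct$. Assume also that
$$\beta:=\|u_0\|_\infty+\sum_{i\ \mathrm{outer}}t_i^md_i^{-n/2}=o(t^md^{-n/2}).$$
Define $R$ by $\beta R^n=t^md^{n/2}$, with $R=\infty$ if $\beta=0$. Then
\begin{gather}
P_x(u,\Omega\cap\partial B_R)\asymp\beta t^md^{n/2},\label{n1}\\
\frac12\int_{\partial\Omega\cap B_R}(x\cdot\nu)|\nabla u|^2=(Q(\theta)+o(1))\,t^{n-2}d,\label{n2}\\
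\int_{\Omega\cap B_R}\hat au^2=\begin{cases}O(td^2)&\text{if }n=3,\\(a(0)+o(1))\,d^2\Lambda(t)&\text{if }n\ge4.\end{cases}\label{n3}
\end{gather}
For small $\eps$, the constants in \eqref{n1} depend only on $\Omega$, $a$, $u_0$ and $c_0$.
\end{lemma}

\begin{proof}
\step1 If $\beta=0$, then \eqref{n1} is trivial. If $\beta>0$, then $d=o(R)$ and $R\to0$, and $R\le C\sqrt{dd_i}=o(d_i)$ for outer $i$. By Proposition \ref{p:glob} and \eqref{psi}, $u(R\,\cdot)/(\beta R)$ converges to a harmonic function $h\asymp z_\perp(1+|z|^{-n})$. By (L3), $h=bz_\perp+b'z_\perp|z|^{-n}$ with $b,b'\asymp1$. A direct computation gives $P^0_z(h,\R^n_+\cap\partial B_1)=\frac n4\omega_{n-1}bb'$. Scaling back multiplies this by $\beta^2R^n$, which proves \eqref{n1}.

\step2 Dividing $u=(1+o(1))\Sigma$ by $\delta$ shows that $|\nabla u|=(1+o(1))|\nabla\Sigma|$ on $\partial\Omega$. In $B_R$, the sum of $u_0$ and the outer bubbles is at most $C\beta\delta$. This is $O(\psi_j)$, and it is $o(\psi_j)$ where $|x|=O(d)$. The inner bubbles are negligible, because
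$$\sum_{i\ \mathrm{inner}}\big\||x|\nabla\tilde U_i\big\|_{L^2(\partial\Omega)}\le C\sum_{i\ \mathrm{inner}}t_i^md_i^{1/2}=o(t^md^{1/2}).$$
On $\partial\Omega$ we have $x\cdot\nu=\frac12D^2\varphi(0)(x',x')+o(|x|^2)$. Moreover, at boundary points $x=dz$,
$$t^{-m}d^{n/2}|\nabla\tilde U_j|\to\frac{2b_n\theta_\perp}{\omega_{n-1}|z-\theta|^n},$$
with the bound $C(1+|z|)^{-n}$. Dominated convergence gives \eqref{n2}.

\step3 We have $\|\psi_i\|_2^2\le Ct_i^{n-2}d_i^2$ and $\|\tilde U_i\|_2^2\le Cd_i^2\Lambda(t_i)$. If $n=3$, then $\Lambda(t)\asymp t$. If $n\ge4$, then $t^{n-2}=o(\Lambda(t))$. In that case the $L^2$ mass concentrates where $|x-x_j|=o(d)$, and there $u\sim U_j$. The splitting of Step 2 now gives \eqref{n3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
\step1 We claim that $\min_id_i\ge c$. Otherwise, let $x_j\to0$ be the point closest to $0$. By Theorem \ref{th2}, $\theta=e_n$ and all other indices are outer. By \eqref{psi}, $u\ge c\beta\delta$ where $|x|=O(d)$. On the other hand, the limit $h$ at the scale $d$ vanishes at infinity, by alternative (ii). Hence $\beta=o(t^md^{-n/2})$, and Lemma \ref{l:neck} applies. By \eqref{A} and \eqref{poh0},
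$$0\le P_x(u,\Omega\cap\partial B_R)\le(q_nH(0)+o(1))\,t^{n-2}d.$$
This contradicts $H(0)<0$.

\step2 If $u_0>0$, Step 1 gives $N_\eps=0$. Then (1) follows from \eqref{exp} and elliptic estimates.

Let $u_0=0$. By Step 1 and Theorem \ref{th2}, $N_\eps\ge1$ is bounded, and the points converge to distinct points of $\Omega$. By \eqref{har} and \eqref{unif}, the $\mu_i$ are comparable. Lemma \ref{l:loc}, with $r$ fixed, shows that $n=3$ or $a\equiv0$ and that $\sigma_0<\infty$. By \eqref{exp}, $\mu_1^{-m}u\to b_n\sum_j\lambda_jG(y_j,\cdot)$. Let $\Phi_i$ be the regular part of $\sum_j\lambda_jG(y_j,\cdot)$ at $y_i$. The equalities \eqref{bal} become
$$mb_n^2\lambda_i\Phi_i(y_i)=-\kappa_n\sigma_0,\qquad b_n^2\lambda_i\nabla\Phi_i(y_i)=\kappa_n\sigma_0\frac{y_i}{|y_i|^2}.$$
These are the equations $\nabla\Psi=0$.

In both cases $\int_\Omega|x|^{-s}u^{p+1}$ is bounded, by \eqref{exp}. Since this holds along a subsequence of any sequence, the last assertion follows by coercivity.
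\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Put $\mu=u(x_\eps)^{-1/m}$ and $r=\delta(x_\eps)$. By \cite[Theorems 1 and 4, Proposition 7.2]{M}, we have
$$u\le CU_{x_\eps,\mu},\qquad\mu=o(r),\qquad(\mu/|x_\eps|)^s\to1.$$
By the same results, $\mu^mu(x_\eps+\mu\,\cdot)\to U$ in $C^1_{loc}$, and $r^{n-2}\mu^{-m}u(x_\eps+r\,\cdot)\to b_nG_+(e_n,e_n+\cdot)$ in $C^1_{loc}$ away from $0$.

Let $T=(\mu/r)^{n-2}$ and $I=\int_{B_{r/2}(x_\eps)}u^2$. We apply \eqref{poh} on $B_{r/2}(x_\eps)$, first with $X=x-x_\eps$ and then with the constant fields. With \eqref{res} and \eqref{half}, we obtain
\begin{align*}
-(\kappa_n\gamma_n+o(1))T&=(a(0)+o(\|\nabla a\|_\infty))I-(\kappa_n+o(1))s,\\
\kappa_n\gamma_nT(e_n+o(1))&=O(r\|\nabla a\|_\infty I)+\kappa_n\frac{sr}{|x_\eps|}\Big(\frac{x_\eps}{|x_\eps|}+o(1)\Big).
\end{align*}
If $n=3$, then $I=o(T)$. If $a(0)\ne0$, the first line gives $I=O(s+T)$. So in every case considered, the $O$-term in the second line is $o(T+sr/|x_\eps|)$. Hence $x_\eps/|x_\eps|\to e_n$, $r\sim|x_\eps|$ and $s/T\to\gamma_n$, which is \eqref{normal}.

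Proposition \ref{p:glob} and Lemma \ref{l:neck} now apply with one bubble and $\beta=0$. By \eqref{poh0},
$$(q_nH(0)+o(1))\,t^{n-2}d+\int_\Omega\hat au^2=0.$$
Both assertions follow from \eqref{n3}.
\end{proof}

\section{Solutions with Arbitrarily Many Bubbles}\label{s:con}

This section proves Theorem \ref{th5}. We use a Lyapunov-Schmidt reduction and solve the reduced equations through Pohozaev identities, as in Peng-Wang-Yan \cite{PWY}. In the variable $\log|x|$, the configuration of case (a) resembles the clusters of Kang-Wei \cite{KW}.

\step1 \emph{The parameters.} In cases (a) and (b), take
$$\tau_i\in[\tfrac12,2],\qquad\theta_i'\in[-\eta,\eta]^{n-1},\qquad k_i\in[K^{-1},K],$$
where $\eta$ is small and $K$ is large. Let $\theta_i\in\R^n_+$ be the unit vector with tangential part $\theta_i'$. Put
$$x_i=d_i\theta_i,\qquad\mu_i=t_id_i,\qquad t_i^{n-2}=\tau_is/\gamma_n,\qquad d_i=k_id_{i-1}^{\frac n{n-2}}\quad(i\ge2).$$
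Here $d_1=k_1\mathsf d(s)$ in case (a), and $d_1=k_1s^{1/(n-2)}$ in case (b).

In case (c), let $(x_i,\tau_i)$ range over a small closed ball about $(y_i,\kappa_n/a(y_i))$, and let $\mu_i$ be the small solution of $\Lambda(\mu_i)=\tau_is$.

In all cases, the geometric assumptions of Proposition \ref{p:glob} hold for small $s$, with $c_0$ independent of $K$. We also have $t_i^s\to1$ and
\begin{equation}\label{dom}
\|u_0\|_\infty+\sum_jU_j\le CU_i\quad\text{in }\cB_i.
\end{equation}
The estimates below are uniform in the parameters, because they hold along every sequence.

\step2 \emph{The reduction.} The kernel of $\Delta-(2^*-1)U^{2^*-2}$ in $D^{1,2}(\R^n)$ is spanned by $Z_0=z\cdot\nabla U+mU$ and $Z_l=\partial_lU$, $1\le l\le n$ \cite{BE}. Fix $\zeta_l\in C_c^\infty(\R^n)$ with $\int\zeta_lZ_{l'}=\delta_{ll'}$, and put $\zeta_{il}=\mu_i^{-m-2}\zeta_l((\cdot-x_i)/\mu_i)$. Let $W=u_0+\sum_i\chi_iU_i$, where $\chi_i$ is a standard cut-off function for $\cB_i$. For $v\in H^1_0(\Omega)$ and $c\in\R^{N(n+1)}$, define
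$$\mathcal F(v,c)=\Big((\Delta+a)(W+v)-\frac{(W+v)_+^p}{|x|^s}-\sum_{i,l}c_{il}\zeta_{il},\ \Big(\int\zeta_{il}v\Big)_{i,l}\Big),$$
with values in $H^{-1}\times\R^{N(n+1)}$. Since $t_i\to0$ and $t_i^s\to1$, we have $\mathcal F(0,0)\to0$. By the Hardy-Sobolev inequality, $\mathcal F'$ is uniformly continuous on bounded sets, uniformly in $s$.

The operator $\mathcal F'(0,0)$ is Fredholm of index $0$, and we claim that its inverse is uniformly bounded. Let $(v,c)$ be bounded, with image tending to $0$. A weak limit $\hat v$ of $\mu_i^mv(x_i+\mu_i\cdot)$ satisfies
$$\Delta\hat v-(2^*-1)U^{2^*-2}\hat v=\sum_l(\lim c_{il})\zeta_l,\qquad\int\zeta_l\hat v=0.$$
Testing with $Z_l$ gives $c\to0$, and then $\hat v=0$. The weak limit of $v$ in $\Omega$ vanishes too, by nondegeneracy of $u_0$, or by coercivity if $u_0=0$. Hence $\int|x|^{-s}W^{p-1}v^2\to0$, and coercivity gives $v\to0$. This proves the claim.

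The contraction principle now gives a zero $(v,c)\to0$ of $\mathcal F$, which depends continuously on the parameters. Put $u=W+v$ and $\mathcal E=\sum c_{il}\zeta_{il}$.

Lemma \ref{l:key} gives $|u|\le C(\|u_0\|_\infty+\sum_iU_i)$. With \eqref{dom} and elliptic estimates, this yields (P1). It also yields (P2), since $|x|^mU_i\le Ct_i^m$ in $\Omega'$ and, in case (b), $u\to u_0$ uniformly away from $0$. So $u$ has the form \eqref{exp}. In particular $u>0$.

\step3 \emph{The reduced equations.} Put $\cD_i(X)=\int_{\cB_i}\mathcal E\,Xu$. This is linear in $X$ and continuous in the parameters. We have
$$\cD_i(x-x_i)=c_{i0}+o(|c_i|),\qquad\cD_i(\mu_ie_l)=c_{il}+o(|c_i|).$$
So $u$ solves \eqref{eq} as soon as each $\cD_i$ vanishes on a basis of the fields $\lambda x+\xi$.

\step4 \emph{Cases (a) and (b).} We use the basis $x-x_i,e_1,\dots,e_{n-1},x$. By \eqref{exp} and \eqref{psi}, $t_i^{-m}d_i^mu(d_i\,\cdot)-b_nG_+(\theta_i,\cdot)\to0$ in $C^1$ near $\partial B_{c_0}(\theta_i)$. The terms of \eqref{poh} that contain $a$ are $O(\|a\|_{C^1}d_i^2\Lambda(t_i))=o(s)$. So \eqref{poh}, \eqref{res} and \eqref{half} give
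\begin{equation}\label{r1}
-\frac{\cD_i(x-x_i)}{\kappa_ns}=\tau_i(\theta_i)_\perp^{2-n}-1+o(1),\qquad-\frac{\cD_i(d_ie_l)}{\kappa_ns}=\theta_i\cdot e_l+o(1)
\end{equation}
for $l<n$.

Next we apply Lemma \ref{l:neck} at $x_i$. Here $\beta=\|u_0\|_\infty$ if $i=1$, and $\beta\sim t_{i-1}^md_{i-1}^{-n/2}$ if $i\ge2$. The ball $B_R$ contains the $\cB_j$ with $j\ge i$ and avoids the others. By \eqref{poh0},
\begin{equation}\label{r2}
\frac1{t_i^{n-2}d_i}\sum_{j\ge i}\cD_j(x)=\Theta_i-Q(\theta_i)+o(1),
\end{equation}
where $\Theta_i$ is as follows, with constants independent of $K$.
\begin{itemize}
\item For $i\ge2$, \eqref{n1} gives $\Theta_i\asymp d_i^md_{i-1}^{-n/2}=k_i^m$, and \eqref{n3} contributes $o(1)$.
\item For $i=1$ in case (b), \eqref{n1} gives $\Theta_1\asymp(d_1/t_1)^m\asymp k_1^m$, and the term containing $a$ is $o(1)$.
\item For $i=1$ in case (a), $\beta=0$, and \eqref{n3} gives $\Theta_1=|a(0)|d_1\Lambda(t_1)t_1^{2-n}\asymp k_1$.
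\end{itemize}

Since $H(0)>0$, we have $Q(\theta_i)\asymp1$ when $\eta$ is small. Fix such an $\eta$, then a large $K$, and then take $s$ small. Each function in \eqref{r1} and \eqref{r2} is negative on the lower face, and positive on the upper face, of the corresponding variable $\tau_i$, $\theta_i\cdot e_l$ or $k_i$. The Poincar\'e-Miranda theorem gives a common zero. At this zero all the $\cD_i$ vanish.

\step5 \emph{Case (c).} The boundary terms of \eqref{poh} on $\cB_i$ are $O(\mu_i^{n-2})=o(s)$. Also $\int_{\cB_i}u^2\sim\tau_is$, and this mass concentrates at $x_i$. Hence
\begin{align*}
s^{-1}\cD_i(x-x_i)&=\kappa_n-\tau_ia(x_i)+o(1),\\
-s^{-1}\cD_i(e_l)&=\frac{\tau_i}2\partial_la(x_i)+\kappa_n\frac{x_i\cdot e_l}{|x_i|^2}+o(1).
\end{align*}
After eliminating $\tau_i$, the limit system is $\nabla\log(|x|^2a)(x_i)=0$. So the limit map has a nondegenerate zero at the center of the parameter set. By Brouwer's degree, the $\cD_i$ have a common zero for small $s$.

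In all cases the limit of the energy follows from $u-W\to0$ in $H^1_0(\Omega)$. This ends the proof of Theorem \ref{th5}.\qed

\end{document}
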